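\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\title{A Construction of String 2-Group Models\\ using Singular Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Waldorf: the string group has canonical models as a strict diffeological 2-group and as a finite-dimensional Lie 2-group, and the basic gerbe has a canonical multiplicative structure. Our strict model is a semidirect product formed from singular chains, on which the group acts by left translation. The finite-dimensional model is its restriction to products of two one-parameter subgroups. The construction uses neither loop groups nor transgression of gerbes.
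\end{abstract}

\section{Introduction}

Let $G$ be a compact, simple, simply-connected Lie group, for instance $\mathrm{Spin}(n)$ with $n=3$ or $n\geq5$. Let $H$ be the standard bi-invariant 3-form on $G$, normalized so that its class generates $\h^3(G,\Z)\cong\Z$. A \emph{string 2-group model} is a smooth 2-group over $G$ whose geometric realization is a 3-connected cover of $G$. Schommer-Pries \cite{SP} found finite-dimensional models, determined up to a contractible space of choices. Waldorf \cite{W12} removed the choices. This note gives a new proof of his result.

\begin{theorem}\label{main}
The following can be constructed without making any choices:
\begin{enumerate}
\item[(a)] a central, strict, diffeological 2-group extension of $G$ by $\B S^1$;
\item[(b)] a central, finite-dimensional Lie 2-group extension of $G$ by $\B S^1$;
\item[(c)] a finite-dimensional multiplicative structure on the basic gerbe of \cite{GR,Mei}, making its groupoid an extension as in (b).
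\end{enumerate}
In each case the class of the extension generates $\h^4(BG,\Z)$, and the extension is a string 2-group model.
\end{theorem}

The proof in \cite{W12} transgresses the basic gerbe to the loop group, shows that the Mickelsson product is compatible with the fusion product, regresses to $G$, and descends to finite dimensions. Ludewig and Waldorf \cite{LW} later gave a much shorter construction of a strict model, which even consists of Fr\'echet Lie groups, as does the earlier one of \cite{BCSS}. They start from the basic central extension of the loop group and prove that it is disjoint commutative; their construction does not address (b) and (c). The mere existence of a multiplicative structure follows from a vanishing argument \cite[Example 1.5]{W10}, see also \cite[Lemma 4.6]{Bunke}, in which the multiplication is chosen.

Our starting point is to replace paths by 1-chains, and the pointwise product of paths by
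\[
(g,c)\cdot(g',c')=(gg',\,c+gc'),
\]
where $c$ is a 1-chain from $1$ to $g$. Loops are thereby replaced by 1-cycles, and the Kac-Moody group by an \emph{abelian} group. The action on this group is left translation, and the 2-group axioms reduce to the commutativity of addition. In particular, no 2-form on $G\times G$ and no Polyakov-Wiegmann formula are needed. The intermediate results of \cite{W12} about fusion extensions of the loop group are neither used nor reproved. Parts (a) and (b) do not use the basic gerbe either.

Several ingredients have earlier sources. Pairs of a surface and a phase, taken modulo the integral of $H$, go back to Mickelsson \cite{Mic} and to Murray's tautological gerbe \cite{Mur}; diffeological string 2-groups built from paths and discs appear in \cite{Sch}. Group cocycles obtained by filling cycles and integrating an invariant form are familiar from \cite{CS,BM}. Left translation of paths is used to build central extensions in \cite[Section 4.4]{PS}, and lifts of left translations to a gerbe give the models of \cite{FRS,BMS}. Our strict model is a group analogue of Wagemann's abelian crossed module for the string Lie 2-algebra \cite{Wag}. That infinite-dimensional models have finite-dimensional presentations as stacks is observed in \cite[Lemma 6.4]{NSW}. Our contribution is the smooth chain model and its canonical finite-dimensional restriction.

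Section \ref{sec:review} collects definitions and standard facts. Section \ref{sec:chains} contains the one analytic lemma we need. The two 2-groups are defined in Sections \ref{sec:strict} and \ref{sec:finite}. In Section \ref{sec:string} we compute their class and treat the basic gerbe.

\section{Bundle Gerbes and 2-Group Extensions}\label{sec:review}

We use the definitions of \cite{SP,W12}, and write $S^1=\R/\Z$ additively. A \emph{subduction} is a smooth map of diffeological spaces along which every plot lifts locally. A \emph{principal $S^1$-bundle} is a subduction with a smooth action of $S^1$ that is free and transitive on the fibres and has a smooth difference map. Over a manifold, such a bundle has local sections with smooth transition functions, so it is an ordinary smooth bundle.

A \emph{bundle gerbe} over $G$ consists of a surjective submersion (or subduction) $\pi:Y\to G$, a principal $S^1$-bundle $P$ over $Y^{[2]}=Y\times_GY$, and an associative product $P_{y_1,y_2}\otimes P_{y_2,y_3}\to P_{y_1,y_3}$. We identify it with the groupoid with objects $Y$ and morphisms $P$; this is a principal $\B S^1$-2-bundle over $G$ \cite[Example 73]{SP}. A \emph{connection} consists of a connection on $P$ preserved by the product, and a 2-form $B$ on $Y$ such that $P$ has curvature $\pr_2^*B-\pr_1^*B$. The \emph{curvature} of the gerbe is the 3-form on $G$ that pulls back to $\dd B$.

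An \emph{anafunctor} $\Lambda\to\Omega$ between Lie groupoids is a manifold with commuting actions of $\Lambda$ and $\Omega$ that is a principal $\Omega$-bundle over the objects of $\Lambda$. It is invertible if it is also a principal $\Lambda$-bundle over the objects of $\Omega$. A \emph{transformation} between anafunctors is a smooth map that is equivariant for both actions. Like every morphism of principal bundles, it is invertible. A \emph{1-isomorphism} of bundle gerbes is an anafunctor over $\id_G$ on which the two actions of $S^1$ agree. It is thus a circle bundle over the fibre product of the two submersions.

A \emph{strict 2-group} is a groupoid internal to groups. A \emph{Lie 2-group} is a Lie groupoid $\Lambda$ with anafunctors $m:\Lambda^2\to\Lambda$ and $e:1\to\Lambda$, and with an associator $\alpha$ and unitors $l,r$ satisfying the pentagon and triangle axioms, such that $(\pr_1,m)$ is invertible. A \emph{central extension} of $G$ by $\B S^1$ is a sequence of 2-group homomorphisms $\B S^1\to\Lambda\to G$ that makes $\Lambda$ a principal $\B S^1$-2-bundle and induces the trivial action of $G$ on $S^1$. A \emph{multiplicative structure} on a bundle gerbe $\cG$ is a 1-isomorphism from $\pr_1^*\cG\otimes\pr_2^*\cG$ to the pullback of $\cG$ along the multiplication of $G$, with an associator satisfying the pentagon axiom.

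We use the following standard facts.
\begin{enumerate}
\item[(F1)] $\h_1(G,\Z)=\h_2(G,\Z)=0$, and $\exp:\mathfrak g\to G$ is surjective.
\item[(F2)] The curvature of a bundle gerbe represents the real image of its Dixmier-Douady class \cite{Mur}. The obstruction to a connection-preserving 1-isomorphism between two gerbes of equal curvature lies in $\h^2(G,S^1)$. Two such 1-isomorphisms differ by a flat circle bundle over $G$, whose parallel sections are the connection-preserving transformations between them \cite{MS}, \cite[Section 1]{W10}.
\item[(F3)] Central extensions and multiplicative gerbes have a class in $\h^4(BG,\Z)$. The canonical isomorphism $\h^4(BG,\Z)\to\h^3(G,\Z)$ sends it to the Dixmier-Douady class of the underlying gerbe. The realization of that gerbe is, up to weak equivalence, the $K(\Z,2)$-fibration over $G$ with this class \cite{SP,W10}. (For diffeological groupoids one realizes by smooth singular complexes, as in \cite{Bunk}.)
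\end{enumerate}
If the class in (F3) is a generator, the connecting homomorphism $\pi_3(G)\to\pi_2K(\Z,2)$ is bijective, so that the realization is a 3-connected cover; compare \cite[Theorem 2]{SP}. As in \cite{W12}, (F3) serves only to recognize the finished 2-groups.

\section{The Diffeology of Chains}\label{sec:chains}

Let $C_k$ be the group of smooth singular $k$-chains in $G$ with integer coefficients. We call a map $c:X\to C_k$ a plot if it is locally of the form
\begin{equation}\label{eq:plot}
c(x)=\sum_i n_i\,\sigma_i(x),
\end{equation}
a finite sum with constants $n_i\in\Z$ and smooth maps $\sigma_i:\Delta^k\times X\to G$. Addition, the boundary map, the action of $G$ by left translation, and integration of a $k$-form are then smooth. The group $Z_k\subseteq C_k$ of cycles carries the subspace diffeology.

\begin{lemma}\label{lem:fill}
For $k=1,2$, the map $\partial:C_{k+1}\to Z_k$ is a subduction.
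\end{lemma}

\begin{proof}
Fix a ball around $0\in\mathfrak g$ that $\exp$ maps diffeomorphically onto an open set $N\subseteq G$. If $\sigma,\sigma'$ are simplices such that $\sigma^{-1}\sigma'$ has values in $N$, let $K(\sigma,\sigma')$ be the usual prism chain of the homotopy $t\mapsto\sigma\exp(t\log(\sigma^{-1}\sigma'))$. It depends smoothly on $\sigma$ and $\sigma'$, and
\[
\partial K(\sigma,\sigma')=\sigma'-\sigma-\sum_p(-1)^pK(\partial_p\sigma,\partial_p\sigma').
\]

Let $c$ be a plot of $Z_k$, written as in \eqref{eq:plot} near a point $x_0$. Expand $\partial c(x)=\sum_l m_l\tau_l(x)$ without cancelling any terms, so that the $\tau_l$ run through the faces of the $\sigma_i$. For $x$ near $x_0$ we have the plot $b(x):=\sum_in_iK(\sigma_i(x_0),\sigma_i(x))$, and
\[
\partial b(x)=c(x)-c(x_0)-\sum_lm_l\,K(\tau_l(x_0),\tau_l(x)).
\]
Two faces that differ at $x_0$ still differ nearby. So we may shrink the neighbourhood until $\tau_l(x)=\tau_{l'}(x)$ implies $\tau_l(x_0)=\tau_{l'}(x_0)$. For fixed $x$, the chain $K(\tau_l(x_0),\tau_l(x))$ is then determined by the simplex $\tau_l(x)$. Since $\partial c(x)=0$, the coefficients $m_l$ belonging to any one simplex add up to zero, and the last sum vanishes. By (F1) we have $c(x_0)=\partial b_0$ for some chain $b_0$. Now $b+b_0$ is a local lift of $c$.
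\end{proof}

\begin{definition}
We let $A$ be the abelian group
\[
A:=(C_2\times S^1)\Big/\Big\{\big(\partial V,\textstyle\int_VH\big)\;\Big|\;V\in C_3\Big\},
\]
with the quotient diffeology, the homomorphism $\partial[\Sigma,z]:=\partial\Sigma$ to $Z_1$, and the $G$-action $g[\Sigma,z]:=[g\Sigma,z]$.
\end{definition}

The action is well-defined because $H$ is left-invariant. It is smooth, commutes with $\partial$, and fixes the elements $[0,z]$.

\begin{lemma}\label{lem:A}
The sequence $0\to S^1\to A\to Z_1\to0$ is exact, and $A$ is a principal $S^1$-bundle over $Z_1$.
\end{lemma}

\begin{proof}
The map $z\mapsto[0,z]$ is injective since $H$ has integral periods. Lemma \ref{lem:fill} for $k=1$ shows that $A\to Z_1$ is a subduction. By Lemma \ref{lem:fill} for $k=2$, every plot of its kernel is locally of the form
\[
[\partial V(x),z(x)]=\big[0,\;z(x)-\textstyle\int_{V(x)}H\big]
\]
with plots $V$ and $z$. Hence the kernel is $S^1$ with its usual diffeology, and the difference map is smooth.
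\end{proof}

\section{The Strict 2-Group}\label{sec:strict}

We write $\langle g\rangle$ for the 0-simplex at $g\in G$.

\begin{definition}
The groupoid $\Gamma$ has objects and morphisms
\[
Y:=\{(g,c)\in G\times C_1\mid\partial c=\langle g\rangle-\langle1\rangle\}
\qquad\text{and}\qquad\Gamma_1:=Y\times A.
\]
The morphism $(g,c,a)$ goes from $(g,c)$ to $(g,c+\partial a)$, and composition is addition in $A$. Objects and morphisms are multiplied by
\[
(g,c)(g',c'):=(gg',c+gc'),\qquad(g,c,a)(g',c',a'):=(gg',c+gc',a+ga').
\]
We put $\pi(g,c):=g$.
\end{definition}

The space $Y$ receives a canonical map from a manifold. Let
\[
W:=\{(\xi,\eta)\in\mathfrak g\times\mathfrak g\mid\text{the differential of $\exp$ is invertible at $\eta$}\},
\]
an open set with base point $o:=(0,0)$. For $w=(\xi,\eta)$ let $\gamma_w$ be the 1-simplex $t\mapsto\exp(t\xi)\exp(t\eta)$, and define
\[
\pi(w):=\exp(\xi)\exp(\eta),\qquad j(w):=(\pi(w),\gamma_w-\gamma_o)\in Y.
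\]
The map $\pi:W\to G$ is a submersion, as one sees by varying $\eta$. It is surjective, as one sees by taking $\eta=0$ and using (F1). The map $j:W\to Y$ is smooth, covers the identity of $G$, and satisfies $j(o)=(1,0)$.

\begin{proposition}\label{prop:strict}
$\Gamma$ is a diffeological bundle gerbe over $G$, and a central, strict, diffeological 2-group extension of $G$ by $\B S^1$.
\end{proposition}

\begin{proof}
We have $\partial(c+gc')=\langle gg'\rangle-\langle1\rangle$ and $\partial(-g^{-1}c)=\langle g^{-1}\rangle-\langle1\rangle$. So $Y$ and $\Gamma_1$ are subgroups of the diffeological groups $C_1\rtimes G$ and $(C_1\times A)\rtimes G$. Source and target are homomorphisms because $\partial$ is additive and equivariant. Composition is a homomorphism because
\[
(a_1+a_2)+g(a_1'+a_2')=(a_1+ga_1')+(a_2+ga_2').
\]
Thus $\Gamma$ is a strict diffeological 2-group.

The homomorphism $\pi:Y\to G$ is a subduction, since the surjective submersion $W\to G$ factors through it. The map $\Gamma_1\to Y^{[2]}$ is the pullback of $A\to Z_1$ along $((g,c),(g,c'))\mapsto c'-c$. By Lemma \ref{lem:A} it is a principal $S^1$-bundle, so $\Gamma$ is a bundle gerbe. The automorphisms $(1,0,[0,z])$ of the unit define the homomorphism $\B S^1\to\Gamma$. They are central in $\Gamma_1$ since $G$ fixes $[0,z]$.
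\end{proof}

\section{The Finite-Dimensional 2-Group}\label{sec:finite}

We now restrict $\Gamma$ along $j$. For $n\geq0$, let $P_n$ be the space of tuples $(w_1,\dots,w_n,w,f)$, where $w_i,w\in W$ and
\[
f:j(w_1)\cdots j(w_n)\to j(w)
\]
is a morphism of $\Gamma$. It is the pullback of the circle bundle $\Gamma_1\to Y^{[2]}$ to
\[
W_n:=\{(w_1,\dots,w_n,w)\in W^{n+1}\mid\pi(w_1)\cdots\pi(w_n)=\pi(w)\}.
\]
Since $\pi:W\to G$ is a surjective submersion, $W_n$ is a manifold and $W_n\to W^n$ is a surjective submersion. Hence $P_n$ is a finite-dimensional manifold, and maps between these manifolds that are given by the operations of $\Gamma$ are smooth in the ordinary sense.

Let $\Lambda$ be the Lie groupoid with objects $W$ and morphisms $P_1$. It is a bundle gerbe over $G$, and $j:\Lambda\to\Gamma$ is a refinement of bundle gerbes.

\begin{proposition}\label{prop:finite}
With $m:=P_2$ and $e:=P_0$, the groupoid $\Lambda$ is a central Lie 2-group extension of $G$ by $\B S^1$ and a multiplicative bundle gerbe.
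\end{proposition}

\begin{proof}
The groupoid $\Lambda^n$ acts on $P_n$ by $f\mapsto f\circ(f_1\cdots f_n)$, and $\Lambda$ acts by post-composition. The second action is principal over $W^n$, with difference map $(f,f')\mapsto f'\circ f^{-1}$. So $P_n$ is an anafunctor $\Lambda^n\to\Lambda$, and $P_1$ is the identity. The same formula $f\circ(f_1\cdots f_n)$, now with $f_i\in P_{k_i}$, defines transformations
\begin{equation}\label{eq:subst}
P_n\circ(P_{k_1}\times\dots\times P_{k_n})\Rightarrow P_{k_1+\dots+k_n}.
\end{equation}
They are well-defined, equivariant and associative under iteration, because $\Gamma$ is a strict 2-group.

Consequently, each anafunctor $\Lambda^n\to\Lambda$ formed from $m$ and $e$ comes with one distinguished invertible transformation to $P_n$. We define $\alpha$ as the composite
\[
m\circ(m\times\id)\Rightarrow P_3\Leftarrow m\circ(\id\times m),
\]
and $l,r$ as the transformations from $m\circ(e\times\id)$ and $m\circ(\id\times e)$ to $P_1$. Every edge of the pentagon commutes with the distinguished transformations to $P_4$, and every edge of the triangle with those to $P_2$. Hence both diagrams commute.

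The anafunctor $(\pr_1,m)$ consists of pairs of morphisms $f_1:j(w_1)\to j(v_1)$ and $f:j(w_1)j(w_2)\to j(v)$. Its projection to $(v_1,v)\in W^2$ is a surjective submersion, since $(g_1,g_2)\mapsto(g_1,g_1g_2)$ is a diffeomorphism of $G^2$. Let $(f_1',f')$ be a second pair over the same $(v_1,v)$. The equations
\[
f_1=f_1'\circ h_1,\qquad f=f'\circ(h_1h_2)
\]
have a unique solution $(h_1,h_2)\in P_1\times P_1$, and it is smooth: solve the first for $h_1$ in the groupoid $\Gamma$, and then the second for $h_2$ in the group $\Gamma_1$. Thus $(\pr_1,m)$ is invertible, and $\Lambda$ is a Lie 2-group.

The projection $\Lambda\to G$ is a homomorphism, since $P_n$ covers the $n$-fold product of $G$. The inclusion $\B S^1\to\Lambda$ at $o$ is a homomorphism, since the identity morphism of $j(o)$ provides points in all $P_n$ that are compatible with \eqref{eq:subst}. As $S^1$ is central in $\Gamma_1$, the $n+1$ actions of $S^1$ on $P_n$ coincide. This shows that the extension is central. It also shows that $P_2$ is a 1-isomorphism from $\pr_1^*\Lambda\otimes\pr_2^*\Lambda$ to the pullback of $\Lambda$ along the multiplication, so that $(P_2,\alpha)$ is a multiplicative structure.
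\end{proof}

\begin{remark}
The choices in the proof of Lemma \ref{lem:fill} served only to verify smoothness, and none enters the definitions. Accordingly, $\mathrm{Aut}(G)$ acts strictly on $\Gamma$, on $W$ and on all $P_n$, preserving all of the structure.
\end{remark}

\section{The Construction of String 2-Group Models}\label{sec:string}

It remains to determine the class of our extensions and to compare with the basic gerbe. One lemma serves both purposes.

\begin{lemma}\label{lem:conn}
The bundle gerbe $\Lambda$ has a canonical connection of curvature $H$.
\end{lemma}

\begin{proof}
Let $X$ be a manifold, and let $c:X\to C_k$ be smooth, with $k\leq3$. Using \eqref{eq:plot} and integration over the fibre, with the simplex directions inserted first, we put
\[
I(c):=\sum_in_i\int_{\Delta^k}\sigma_i^*H\;\in\;\Omega^{3-k}(X).
\]
This does not depend on the presentation. Indeed, suppose that $\sum_in_i\sigma_i(x)=0$ for all $x$. Away from the boundaries of the finitely many closed sets $\{x\mid\sigma_i(x)=\sigma_l(x)\}$, the coincidences among the $\sigma_i$ are locally constant, and the integrals cancel. So their sum vanishes on a dense set, and hence everywhere. Since $H$ is closed, Stokes' theorem gives
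\[
\dd I(c)=(-1)^{k+1}I(\partial c)\qquad(k=1,2,3).
\]

Write the $A$-component $P_1\to A$ locally as $[\Sigma,z]$, with $\Sigma$ and $z$ smooth, and put
\[
\omega:=\dd z-I(\Sigma)\in\Omega^1(P_1),\qquad B:=I(w\mapsto\gamma_w-\gamma_o)\in\Omega^2(W).
\]
By Lemma \ref{lem:fill}, two local lifts $(\Sigma,z)$ differ locally by $(\partial V,I(V))$ with $V$ smooth. Since $\dd I(V)=I(\partial V)$, the form $\omega$ is well-defined. It is a connection on $P_1$, and it is preserved by the gerbe product, which adds $A$-components. Finally,
\[
\dd\omega=I(\partial\Sigma)=\pr_2^*B-\pr_1^*B,\qquad\dd B=I(\langle\pi\rangle-\langle1\rangle)=\pi^*H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
By Lemma \ref{lem:conn} and (F2), the Dixmier-Douady class of $\Lambda$ generates $\h^3(G,\Z)$. The class of $\Gamma$ is the same, because $j$ is a refinement. By (F3), the extensions of Propositions \ref{prop:strict} and \ref{prop:finite} have a class that generates $\h^4(BG,\Z)$, and both are string 2-group models.
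\end{proof}

Now let $\cG$ be any finite-dimensional bundle gerbe over $G$ with a connection of curvature $H$, and with a point $y$ over $1\in G$ in its surjective submersion. The basic gerbe comes with both \cite{GR,Mei}; its point is the unit element in the chart of the vertex $0$ of the alcove \cite[Section 7]{W12}. The next lemma combines the vanishing argument of \cite[Example 1.5]{W10} with the invariant section construction of \cite{FQ}.

\begin{lemma}\label{lem:compare}
The pair $(\cG,y)$ determines a 1-isomorphism $Q:\Lambda\to\cG$ without further choices.
\end{lemma}

\begin{proof}
Consider pairs $(R,r_0)$, where $R:\Lambda\to\cG$ is a connection-preserving 1-isomorphism and $r_0$ is a point in its fibre over $(o,y)$. Such pairs exist by (F2), since $\h^2(G,S^1)=0$. A flat circle bundle over $G$ has exactly one parallel section through each of its points. So, again by (F2), any two pairs are related by exactly one connection-preserving transformation that respects the points.

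Let $Q$ be the set of isomorphism classes of triples $(R,r_0,r)$ with $r\in R$. For each pair $(R,r_0)$, the map $r\mapsto[R,r_0,r]$ is a bijection $R\to Q$. The manifold structure and the actions that it induces on $Q$ are the same for all pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
We transport the structure of $\Lambda$ along $Q$. The inverse $Q^{-1}$ is the manifold $Q$ with the two actions reversed. The difference maps of the actions give transformations $Q^{-1}\circ Q\Rightarrow\id$ and $Q\circ Q^{-1}\Rightarrow\id$ that satisfy the zigzag identities. Put
\[
P_n':=Q\circ P_n\circ(Q^{-1}\times\dots\times Q^{-1}):\cG^n\to\cG.
\]
These are finite-dimensional anafunctors on which all actions of $S^1$ agree, and $P_1'$ is canonically isomorphic to the identity. Cancelling $Q^{-1}\circ Q$ turns \eqref{eq:subst} into associative transformations for the $P_n'$. As in Proposition \ref{prop:finite}, they provide an associator and unitors satisfying the pentagon and triangle axioms. The anafunctor $(\pr_1,P_2')$ is invertible, being conjugate to $(\pr_1,P_2)$.

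Thus $\cG$ is a multiplicative bundle gerbe and a central Lie 2-group extension of $G$ by $\B S^1$, and $Q$ is an equivalence of extensions. In particular, $\cG$ has the class of $\Lambda$ and is a string 2-group model.
\end{proof}

\end{document}
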